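\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Hycom}{\mathrm{Hycom}}
\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
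\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\delb}{{\bar\partial}}
\newcommand{\mub}{{\bar\mu}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}

\title{Classifying the hypercommutative algebras of Hermitian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirici and Wilson attached a homotopy hypercommutative algebra to the de Rham complex of a compact almost Hermitian manifold, and to its Dolbeault complex in the integrable case. We show that these structures are strict and give a complete invariant of their homotopy type: the Sullivan minimal model, together with the coset of an explicit polynomial of operators on cohomology. In particular, they are formal exactly when the algebra of forms is. The same polynomial extends the operations on cohomology to a cohomological field theory in all genera, whose Frobenius manifold is algebraic. We also give a Dolbeault version for non-integrable almost complex structures.
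\end{abstract}

\maketitle

\section{Introduction}

A hypercommutative algebra is the genus zero part of a cohomological field theory, with the pairing forgotten. Since the work of Barannikov and Kontsevich \cite{BK}, a basic source of examples has been Batalin--Vilkovisky algebras with a trivialized $\BV$-operator. Khoroshkin, Markarian and Shadrin \cite{KMS} proved that the two notions have the same homotopy theory. Changing the trivialization amounts to acting by Givental's group \cite{KMS}, \cite{DSV2}.

Cirici and Wilson \cite{CW} brought this theory to Hermitian geometry. Let $M$ be a compact almost Hermitian manifold and $\La$ the adjoint of its Lefschetz operator. Let $(\Aa,d)$ be its de Rham algebra or, in the integrable case, its Dolbeault algebra. They showed that $e^{\La\xi}de^{-\La\xi}$ makes $\Aa$ a commutative $\BV_\infty$-algebra. Trivializing it by Hodge theory, they obtained a canonical homotopy hypercommutative structure on $H=H(\Aa)$. This structure comes from a non-explicit lifting of operads, and they computed its ternary operation on some nilmanifolds. From the same Hodge-theoretic data, Wen \cite{Wen} constructed a formal Frobenius manifold on $H$. For K\"ahler manifolds the Frobenius manifold and its convergence go back to Cao and Zhou \cite{CZ}, and Cirici and Horel \cite{CH} proved that the hypercommutative algebra is formal. For Poisson and Jacobi manifolds, trivialized by contraction rather than by Hodge theory, Guan and Muro \cite{GM} showed that one gets nothing beyond the wedge product.

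Here we determine the structures of \cite{CW} for all metrics. The starting point is that the Hodge trivialization differs from the obvious one by a chain automorphism of $\Aa[[\xi]]$, and only the action of this automorphism on cohomology matters. Write $E=e^{\La\xi}$. Let $\iota$ be the inclusion of harmonic forms, and let $\rho$ and $P$ be the orthogonal projections to harmonic and exact forms. The action in question is the Schur complement
\[
S(\xi)=\rho\left(E-EP(PEP)^{-1}PE\right)\iota\ \in\ \End(H)[\xi].
\]
Our main result (Theorem \ref{main}) is that the canonical structure is a strict hypercommutative algebra on $\Aa$, whose homotopy type has as a \emph{complete invariant} the pair
\[
\big(Q,\ S\cdot\Gamma(Q)\big)\quad\text{up to isomorphism.}
\]
Here $Q$ is the minimal model of $\Aa$. The group $\Gamma(Q)$ consists of the series $\exp(\sum_{j\geq1} r_j\xi^j)$ in which $r_j\in\End(H)$ is induced by a $d$-closed operator on $Q$ of degree $-2j$ and order $\leq j+1$. It follows that the structure is formal if and only if $\Aa$ is formal, and trivial if and only if $S\in\Gamma(Q)$. The first statement contains the formality theorem of \cite{CH} for K\"ahler manifolds. The second detects more than the operations on cohomology do. We show that an almost K\"ahler nilmanifold other than a torus is never trivial, and give one on which all the operations $m_k$ with $k\geq 3$ vanish in cohomology.

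The polynomial $S$ also leads beyond genus zero. We obtain a canonical cohomological field theory with unit on $H$, in all genera, extending the hypercommutative operations (Theorem \ref{cohft}). Its Frobenius manifold is algebraic, and in particular convergent (Theorem \ref{algebraic}). The higher genus theories of Losev and Shadrin \cite{LS}, \cite{Sha} start from a finite-dimensional $\BV$-algebra satisfying a trace identity, the $1/12$-axiom. We use Givental's action as \cite{Sha} does, but need neither hypothesis. Lastly, the formula for $S$ makes sense for non-integrable structures, and gives a bigraded version whose absence is noted in \cite{CW} (Proposition \ref{nonint}). We do not determine which polynomials $S$ arise from metrics on a given manifold, and our higher genus theory is constructed only on cohomology.

\medskip

The paper is organized as follows. Section \ref{prelim} gives an explicit form of the passage from $\BV_\infty$-algebras to hypercommutative algebras. Section \ref{class} proves the classification theorem, which is purely algebraic. Section \ref{geom} applies it to Hermitian and almost Hermitian manifolds, and Section \ref{examples} contains the examples.

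\section{Algebraic preliminaries}\label{prelim}

This section adapts to our needs ideas of Barannikov \cite{Bar}, Givental \cite{Giv}, Dotsenko, Shadrin and Vallette \cite{DSV1}, and \cite{KMS}. We include proofs, since the precise form of the statements is needed later.

We work over a field $\kk$ of characteristic zero, with cohomological grading. The variable $\xi$ has degree $2$, all series in $\xi$ are homogeneous, and $[-]_+$ denotes the part of a Laurent series with non-negative exponents. A \emph{test algebra} is a finite-dimensional nilpotent graded commutative algebra $N$ without unit, and we write $V_N=V\otimes N$. A graded symmetric $k$-linear map $c$ on $V$ is determined by its values $c(t^k):=c(t,\dots,t)$ on elements $t\in V_N$ of degree $2$, as $N$ varies. This takes care of Koszul signs.

\subsection{Koszul brackets and cumulants}
Let $s:A\to B$ be a morphism of unital graded commutative algebras. The \emph{Koszul brackets} of a linear map $r:A\to B$ are defined by
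\[
s(e^{-t})\,r(e^t)=\sum_{k\geq0}\frac1{k!}K_k(r)(t^k).
\]
The map $r$ has \emph{order $\leq m$ along $s$} if $K_{m+1}(r)=0$, and then all higher brackets vanish as well. For $s=1$ this is the usual order of an operator.

\begin{defn}
Let $\Psi=\sum_{j\geq0}\Psi_j\xi^j:A\to B[[\xi]]$ be a linear map of degree $0$ with $\Psi(1)=1$. Its \emph{cumulants} are defined by $\log\Psi(e^t)=\sum_{k\geq1}\frac1{k!}c_k(\Psi)(t^k)$. We call $\Psi$ \emph{admissible} if $c_k(\Psi)$ is divisible by $\xi^{k-1}$ for all $k$.
\end{defn}

This is the condition used to define morphisms of commutative $\BV_\infty$-algebras in \cite{CL} and \cite{Ban}. It implies that $\Psi_0$ is a morphism of algebras. Put
\[
\Exp_A(N)=\{e^{X/\xi}\ :\ X\in A_N[[\xi]],\ |X|=2\}.
\]
Since $\log\Psi(e^{X/\xi})=\sum c_k(\Psi)(X^k)/(k!\,\xi^k)$, the map $\Psi$ is admissible if and only if its $\xi$-linear extension sends $\Exp_A(N)$ to $\Exp_B(N)$ for all $N$. So admissible maps are closed under composition. We will use two more consequences of the definitions, in which all the operators $r$, $r_j$ vanish on $1$ and $\eps$ is a parameter with $\eps^2=0$.
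\begin{enumerate}
\item[(A)] Suppose that $\Psi$ and $\Psi'$ are admissible, and that $\Psi'-\Psi\equiv r\xi^j$ or $\Psi'-\Psi\equiv \eps r\xi^j$ modulo $\xi^{j+1}$, with $j\geq 1$. Then $r$ has order $\leq j+1$ along $\Psi_0$. Indeed, the coefficient of $\xi^j$ in $c_{j+2}(\Psi')-c_{j+2}(\Psi)$ is $K_{j+2}(r)$, respectively $\eps K_{j+2}(r)$.
\item[(B)] If $r=\sum_{j\geq0}r_j\xi^j$ with $r_j\in\End(A)$ of order $\leq j+1$, then $K_k(r)$ is divisible by $\xi^{k-1}$. Hence $1+\eps r$ is admissible, for $|\eps|=-|r|$.
\end{enumerate}

Let $G(A)$ be the group of series $\Phi\in 1+\xi\End(A)[[\xi]]$ of degree $0$ with $\Phi(1)=1$. Let $G_0(A)$ be the set of its admissible elements.

\begin{lemm}\label{G0}
Let $r=\sum_{j\geq1}r_j\xi^j$ with $e^r\in G(A)$. Then $e^r\in G_0(A)$ if and only if each $r_j$ has order $\leq j+1$. In particular $G_0(A)$ is a subgroup.
\end{lemm}

\begin{proof}
Assume the conditions on the orders. The function $\ell(u)=\log e^{ur}(e^t)$ satisfies
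\[\ell'=e^{-\ell}r(e^\ell)=\sum_{i\geq1}\frac{1}{i!}K_i(r)(\ell^i).\]
So for $k\geq2$ the cumulant $c_k=c_k(e^{ur})$ vanishes at $u=0$, and $c_k'-rc_k$ is a combination of terms $K_i(r)(c_{k_1},\dots,c_{k_i})$ with $i\geq2$ and $k_1+\dots+k_i=k$. By (B) and induction on $k$, these terms are divisible by $\xi^{k-1}$. Hence so is $c_k$.

Conversely, suppose that $e^r$ is admissible and that $r_i$ has order $\leq i+1$ for $i<j$. Applying (A) to $e^r$ and $\exp(\sum_{i<j}r_i\xi^i)$ shows that $r_j$ has order $\leq j+1$.
\end{proof}

\subsection{Strict hypercommutative algebras}
A \emph{hypercommutative algebra} is a complex with graded symmetric operations $m_k$ of degree $4-2k$, for $k\geq2$, such that $d$ is a derivation of each $m_k$ and the product
\[
a\circ_tb=\sum_{k\geq0}\frac1{k!}m_{k+2}(a,b,t^k)
\]
is associative for every $t$. We denote the corresponding operad by $\Hycom$.

\begin{prop}\label{cone}
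Let $\Phi\in G(A)$. For each $t\in A_N$ of degree $2$ there is a unique $X\in A_N[[\xi]]$ of degree $2$ such that
\begin{equation}\label{J}
\Phi(e^{X/\xi})=1+\frac t\xi+\frac{F(t)}{\xi^2}+O(\xi^{-3})
\end{equation}
for some $F(t)\in A_N$. Write $F(t)=\sum_{k\geq2}\frac1{k!}m^\Phi_k(t^k)$. Then:
\begin{enumerate}
\item The $m_k^\Phi$ make $(A,0)$ a hypercommutative algebra. The operation $m_2^\Phi$ is the product of $A$, and $m^\Phi_k(1,-,\dots,-)=0$ for $k\geq3$.
\item For $j\geq 1$, the operation $m_{j+2}^\Phi$ is a universal expression in the product and $\Phi_1,\dots,\Phi_j$. The part involving $\Phi_j$ is $K_{j+2}(\Phi_j)$.
\item We have $m^\Phi=m^{\Phi'}$ if and only if $\Phi^{-1}\Phi'\in G_0(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
Equation \eqref{J} is equivalent to
\[
X=\Phi^{-1}\Big(t-\Big[\Phi\sum_{k\geq2}\frac{X^k}{k!\,\xi^{k-1}}\Big]_+\Big),
\]
which has a unique solution by iteration, as $N$ is nilpotent. The iteration shows that $m_2^\Phi$ is the product, and that $m_k^\Phi$ is a universal expression in the product and the $\Phi_j$ of degree $4-2k$.

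(1) Let $a,b\in A\otimes(\kk\oplus N)$ be even. Differentiating \eqref{J} with respect to $t$ gives
\[
\big[\Phi(e^{X/\xi}\partial_aX)\big]_+=a,\qquad
\big[\Phi\big(e^{X/\xi}(\partial_aX\,\partial_bX+\xi\,\partial_a\partial_bX)\big)\big]_+=a\circ_tb.
\]
The map $Y\mapsto[\Phi(e^{X/\xi}Y)]_+$ on power series is bijective, since it equals $\Phi$ modulo $N$. Therefore $\partial_aX\,\partial_bX+\xi\partial_a\partial_bX=\partial_{a\circ_tb}X$. Setting $\kappa(a)=\partial_aX|_{\xi=0}$, we get $\kappa(a)\kappa(b)=\kappa(a\circ_tb)$. The map $\kappa$ is the identity modulo $N$, so it is bijective, and $\circ_t$ is associative. For $c\in N$ of degree $2$, multiplying \eqref{J} by $e^{c/\xi}$ gives $F(t+c)=F(t)+ct+c^2/2$. This is the claim about the unit.

(2) For degree reasons $m_{j+2}^\Phi$ involves only $\Phi_1,\dots,\Phi_j$, and a monomial containing $\Phi_j$ contains no other operator. So we may take $\Phi=1+\eps r\xi^j$ and $X=t+\eps Y$. Then
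\[
\Phi(e^{X/\xi})=e^{t/\xi}\Big(1+\eps\Big(\frac Y\xi+\sum_{k\geq1}\frac{\xi^{j-k}}{k!}K_k(r)(t^k)\Big)\Big).
\]
The series $Y$ must cancel the terms with $k\leq j+1$. The coefficient of $\eps\xi^{-2}$ is then given by the term with $k=j+2$.

(3) Elements of $G_0(A)$ permute $\Exp_A(N)$, so $m^{\Phi\Psi}=m^\Phi$ for $\Psi\in G_0(A)$. Conversely, let $m^\Phi=m^{\Phi'}$ and write $\Phi^{-1}\Phi'=\exp(\sum r_i\xi^i)$. Suppose $r_i$ has order $\leq i+1$ for $i<j$, and put $\Psi=\exp(\sum_{i<j}r_i\xi^i)\in G_0(A)$. Then $\Phi'\equiv\Phi\Psi+r_j\xi^j$ modulo $\xi^{j+1}$, so by (2) we have $K_{j+2}(r_j)=m_{j+2}^{\Phi'}-m_{j+2}^{\Phi\Psi}=0$. We conclude by induction and Lemma \ref{G0}.
\end{proof}

A \emph{commutative $\BV_\infty$-algebra} is a commutative dg-algebra $(A,d)$ with operators $\Delta_j$ of degree $1-2j$ and order $\leq j+1$, vanishing on $1$, such that $\DD=d+\sum_{j\geq1}\Delta_j\xi^j$ has square zero. A \emph{gauge solution} is an element $\Phi\in G(A)$ with $d\Phi=\Phi\DD$. In the notation of \cite{CW}, $\Phi=e^{-\varphi}$. Without units, algebras with a gauge solution are governed by an operad $c\BV_\infty/\{\Delta_i\}$. Setting $\Delta_j=0$ for $j\geq2$ gives a surjective quasi-isomorphism $\pi:c\BV_\infty/\{\Delta_i\}\to\BV/\Delta$, see \cite[Section 2.2]{CW}. The main theorem of \cite{KMS} gives a quasi-isomorphism $\theta:\Hycom\to\BV/\Delta$. The homotopy hypercommutative structures of \cite{CW} are defined by lifting $\Hycom_\infty\to\Hycom\to\BV/\Delta$ along $\pi$. Such a lift is unique up to homotopy, and it can be chosen strict:

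\begin{prop}\label{strict}
For any gauge solution $\Phi$ of a commutative $\BV_\infty$-algebra, $A^\Phi:=(A,d,m_k^\Phi)$ is a hypercommutative algebra. The $m_k^\Phi$ define a morphism $\Theta:\Hycom\to c\BV_\infty/\{\Delta_i\}$ with $\pi\Theta=\theta$.
\end{prop}

\begin{proof}
Take $|\eps|=-1$. We have $(1+\eps d)\Phi=\Phi(1+\eps\DD)$, and $1+\eps\DD$ is admissible by (B). Applying $1+\eps d$ to \eqref{J} and using uniqueness gives $F(t+\eps dt)=F(t)+\eps dF(t)$. So $d$ is a derivation of each $m_k^\Phi$. Applied to free algebras with a unit adjoined, this defines $\Theta$.

By \cite[Section 1.2]{KMS}, $\theta(m_k)$ is a sum over rooted trees with $k$ leaves. Vertices carry iterated products, while leaves, the root and internal edges carry, respectively,
\begin{equation}\label{trees}
\Phi(-\psi)^{-1},\qquad\Phi(\psi),\qquad\frac{1-\Phi(-\psi'')^{-1}\Phi(\psi')}{\psi'+\psi''}.
\end{equation}
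Here $\psi'$ belongs to the output of one vertex and $\psi''$ to the input of the next. At a vertex with $i$ inputs the $\psi$-classes are integrated over $\Mb_{0,i+1}$. Label all leaves by $t$, let $T(\psi)$ be the sum of all the terms that can enter an input of a vertex, and put
\[
V(\xi)=\sum_{i\geq2}\frac1{i!}\int_{\Mb_{0,i+1}}\frac{T(\psi_1)\cdots T(\psi_i)}{\xi-\psi_0}\ \in\ \xi^{-1}A_N[\xi^{-1}].
\]
By \eqref{trees}, the sum $\sum\theta(m_k)(t^k)/k!$ is the coefficient of $\xi^{-1}$ in $\Phi V$, and
\[
T(-\xi)=\Phi(\xi)^{-1}\Big(t-\mathrm{Res}_{w=0}\frac{\Phi(\xi)-\Phi(w)}{\xi-w}V(w)\Big)=\Phi(\xi)^{-1}\big(t-[\Phi V]_+\big).
\]
The description of the genus zero Lagrangian cone of a point \cite{Giv} says that, for any $T$, we have $T(-\xi)+V(\xi)=\xi(e^{X/\xi}-1)$ for some $X\in A_N[[\xi]]$. Hence $\xi\,\Phi(e^{X/\xi})=\xi+t+\Phi V-[\Phi V]_+$. This is \eqref{J}, and so $\theta(m_k)=m_k^\Phi$.
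\end{proof}

\begin{rmk}
We follow the signs of \cite{KMS}, for which $m_3=K_3(\Phi_1)$. The formula for $m_3$ displayed in \cite{CW} has the opposite sign. The two conventions differ by $\xi\mapsto-\xi$, that is, by $m_k\mapsto(-1)^km_k$.
\end{rmk}

\section{Homotopy classification}\label{class}

In this section $A$ and $A'$ are non-negatively graded unital commutative dg-algebras with $H^0=\kk$. We regard them as $\BV$-algebras with $\Delta=0$, so that a gauge solution is an element of $G(A)$ commuting with $d$. We write $\simeq$ for a zig-zag of quasi-isomorphisms of hypercommutative algebras. As usual, this is equivalent to the existence of an $\infty$-quasi-isomorphism.

\subsection{Homotopy invariance}
A \emph{lift} of $S\in G(H(A))$ is an element $\Phi\in G(A)$ commuting with $d$ and inducing $S$. Lifts exist: for any deformation retract one may take $1-\iota\rho+\iota S\rho$. By Proposition \ref{cone}(2), the cohomology of $A^\Phi$ is $H(A)^S$. Also, a morphism of commutative dg-algebras intertwining $\Phi$ and $\Phi'$ is a morphism $A^\Phi\to A'^{\Phi'}$.

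\begin{lemm}\label{invariance}
Up to $\simeq$, the algebra $A^\Phi$ does not depend on the lift $\Phi$ of $S$, and we denote it by $A^S$. If $p:A\to A'$ is a quasi-isomorphism and $H(p)S=S'H(p)$, then $A^S\simeq A'^{S'}$.
\end{lemm}

\begin{proof}
We use a path object, as in \cite[Section 2.2]{CW}. Two lifts are chain homotopic, say $\Phi'-\Phi=dU+Ud$ with $U\in\xi\End(A)[[\xi]]$ of degree $-1$. The $\kk[u,du]$-linear operator $\Phi+u(\Phi'-\Phi)+du\,U$ on $A[u,du]$ commutes with the differential. The evaluations at $u=0$ and $u=1$ intertwine it with $\Phi$ and $\Phi'$, so $A^\Phi\simeq A^{\Phi'}$.

If $p$ is surjective, choose a section of complexes $\nu$ and a lift $\Phi'$ of $S'$. Then $\Phi=1+\nu(\Phi'-1)p$ is a lift of $S$, and $p\Phi=\Phi'p$. In general, apply this to the two surjective quasi-isomorphisms $A\leftarrow A\times_{A'}A'[u,du]\to A'$.
\end{proof}

\subsection{Sullivan algebras}
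Let $Q=\Sym(W)$ be a minimal Sullivan algebra, with $W$ in positive degrees. We refer to \cite[Sections 12 and 14]{FHT} for the existence of minimal models, and for the fact that a quasi-isomorphism between minimal Sullivan algebras is an isomorphism. No finiteness or nilpotence assumption is needed.

\begin{defn}
Let $\Gamma(Q)\subset G(H(Q))$ be the image of the group of elements of $G_0(Q)$ that commute with $d$. By Lemma \ref{G0}, it consists of the series $\exp(\sum_{j\geq1} r_j\xi^j)$ such that each $r_j$ is induced by an operator on $Q$ of degree $-2j$ and order $\leq j+1$ commuting with $d$.
\end{defn}

The main step in the classification is the following lifting property. For a non-unital $\BV$-algebra $B$, let $B^+=\kk\oplus B$, with $\Delta(1)=0$. For a morphism $p$ from $B$ to a unital algebra, let $p^+$ be its unital extension.

\begin{lemm}\label{lifting}
Let $p:B\to Q$ be a surjective quasi-isomorphism of non-unital dg $\BV$-algebras, where $\Delta=0$ on $Q$, and let $\DD=d+\xi\Delta$. There is an admissible map $\sigma:Q\to B^+[[\xi]]$ such that
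\[
\sigma(Q^{>0})\subset B[[\xi]],\qquad p^+\sigma=1,\qquad\DD\sigma=\sigma d.
\]
\end{lemm}

\begin{proof}
Lifting the generators along the Sullivan filtration gives a morphism of commutative dg-algebras $s:Q\to B^+$ with $s(Q^{>0})\subset B$ and $p^+s=1$. The ideal $I=\Ker\,p$ is an acyclic dg $Q$-module through $s$.

Let $\Dd^m$ be the complex of maps $Q\to I$ that vanish on $1$ and have order $\leq m$ along $s$. We claim that it is acyclic. We have $\Dd^0=0$. Since $Q$ is free as a graded commutative algebra, the symbol $r\mapsto K_i(r)$ identifies $\Dd^i/\Dd^{i-1}$ with the complex of symmetric $i$-fold derivations from $Q$ to $I$. This complex is $\mathrm{Hom}_Q(\Sym^i_Q\Omega_Q,I)$, where $\Omega_Q=Q\otimes W$ is the module of K\"ahler differentials. The Sullivan filtration makes $\Sym^i_Q\Omega_Q$ a semi-free $Q$-module, so the complex is acyclic. The claim follows.

We now correct $\sigma=s$ order by order. Suppose that $\sigma$ is admissible, that $\sigma_0=s$, that the first two conditions hold, and that
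\[
O:=\DD\sigma-\sigma d\equiv o\,\xi^j\pmod{\xi^{j+1}}
\]
for some $j\geq1$. The map $O$ vanishes on $1$ and takes values in $I[[\xi]]$. The map $\sigma+\eps O=(1+\eps\DD)\sigma(1-\eps d)$ is admissible by (B), so $o\in\Dd^{j+1}$ by (A). From $\DD O+Od=0$ we get $do+od=0$. Hence there is $r\in\Dd^{j+1}$ of degree $-2j$ with $dr-rd=-o$.

Define a linear map $\sigma'$ on $\Sym(W)$ by the generating function
\[
\sigma'(e^w)=\sigma(e^w)\exp\big(\xi^j s(e^{-w})r(e^w)\big),\qquad w\in W_N,\ |w|=2.
\]
Then $\sigma'-\sigma$ takes values in $I[[\xi]]$ and is congruent to $r\xi^j$ modulo $\xi^{j+1}$. So the first two conditions still hold, and $\DD\sigma'\equiv\sigma'd$ modulo $\xi^{j+1}$.

It remains to see that $\sigma'$ is admissible. On elements of $W$ we have $c_k(\sigma')=c_k(\sigma)+\xi^jK_k(r)$. This is divisible by $\xi^{k-1}$, because $K_k(r)=0$ for $k>j+1$. Now let $a_1,\dots,a_k$ be monomials of positive length in $W$. The formula of Leonov and Shiryaev \cite{LSh} for cumulants of products expresses $c_k(\sigma')(a_1,\dots,a_k)$ as a signed sum over partitions of the set of all factors of the $a_i$. The partitions that occur are those whose blocks connect the $k$ monomials, and each contributes the product of the cumulants of its blocks. If the blocks have sizes $k_1,\dots,k_l$, connectedness gives $\sum(k_i-1)\geq k-1$. So every term is divisible by $\xi^{k-1}$. Cumulants with $k\geq2$ vanish when one argument is $1$, and therefore $\sigma'$ is admissible.

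The successive corrections converge $\xi$-adically to the required map.
\end{proof}

\begin{theo}\label{classification}
Let $Q$ and $Q'$ be minimal models of $A$ and $A'$, and let $S\in G(H(Q))$ and $S'\in G(H(Q'))$. Then $A^S\simeq A'^{S'}$ if and only if there is an isomorphism of commutative dg-algebras $\phi:Q\to Q'$ such that
\[
S\in H(\phi)^{-1}S'H(\phi)\cdot\Gamma(Q).
\]
\end{theo}

\begin{proof}
By Lemma \ref{invariance} we may assume $A=Q$ and $A'=Q'$. Let $\Phi'$ be a lift of $S'$. Suppose first that $S=H(\phi)^{-1}S'H(\phi)H(\Psi)$, where $\Psi\in G_0(Q)$ commutes with $d$. Then $\Phi=\phi^{-1}\Phi'\phi\Psi$ is a lift of $S$. By Proposition \ref{cone}(3), $\phi$ is an isomorphism $Q^\Phi\to Q'^{\Phi'}$.

Conversely, suppose that $Q^\Phi\simeq Q'^{\Phi'}$, where $\Phi$ lifts $S$. By Proposition \ref{strict}, these algebras are the restrictions along $\theta$ of the $\BV/\Delta$-algebras $(Q,0,\Phi)$ and $(Q',0,\Phi')$. In characteristic zero, restriction along a quasi-isomorphism of operads is an equivalence of homotopy categories of algebras \cite[Theorem 4.7.4]{Hin}. Taking a cofibrant replacement, we obtain a non-unital $\BV/\Delta$-algebra $(B,\Delta,\Phi_B)$ and quasi-isomorphisms of $\BV/\Delta$-algebras
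\[
Q\stackrel{p}{\longleftarrow}B\stackrel{q}{\longrightarrow}Q'
\]
with $p$ surjective. The map $\beta=H(q)H(p)^{-1}$ is an isomorphism of algebras, so it preserves units.

Take $\sigma$ as in Lemma \ref{lifting} and put $U=q^+\sigma:Q\to Q'[[\xi]]$. This map is admissible, and it commutes with $d$ because $q\Delta=0$. Its constant term $\phi$ is a morphism of commutative dg-algebras inducing $\beta$. So $\phi$ is an isomorphism, and $\Psi=\phi^{-1}U$ is an element of $G_0(Q)$ commuting with $d$.

The composite $\Phi_B\sigma:Q^{>0}\to(B[[\xi]],d)$ is a chain map, and on $Q^{>0}$ we have
\[
p\,\Phi_B\sigma=\Phi,\qquad q\,\Phi_B\sigma=\Phi'U.
\]
Hence $S'H(U)=\beta S$ in positive degrees. Both sides send $1$ to $1$, so the equality holds in all degrees. That is, $S=H(\phi)^{-1}S'H(\phi)H(\Psi)$.
\end{proof}

A hypercommutative algebra is \emph{formal} if it is quasi-isomorphic to its cohomology. It is \emph{trivial} if it is quasi-isomorphic to one with $m_k=0$ for all $k\geq3$.

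\begin{cor}\label{formal}
Let $H=H(A)$ and $S\in G(H)$.
\begin{enumerate}
\item $A^S$ is formal if and only if $A$ is formal as a commutative dg-algebra.
\item $A^S$ is trivial if and only if $S\in\Gamma(Q)$.
\item If $A$ is formal, then $A^S$ is trivial if and only if $S\in G_0(H)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $A$ is formal, then $A^S\simeq H^S$ by Lemma \ref{invariance}. If $A^S\simeq H^S$, then $A$ and $H$ have isomorphic minimal models by Theorem \ref{classification}. This proves (1), and (3) follows from Proposition \ref{cone}(3). For (2), suppose that $A^S\simeq C$, where $C$ has no operations other than $m_2$. Discarding the higher operations along the zig-zag gives $A^1\simeq C$. So triviality means $A^S\simeq A^1$, and we apply Theorem \ref{classification} with $S'=1$.
\end{proof}

\section{Hermitian and almost Hermitian manifolds}\label{geom}

Let $M$ be a compact connected almost Hermitian manifold of real dimension $2n$, with fundamental form $\omega$. Let $L=\omega\wedge-$ and $\La=L^*$. To treat the two settings together, let $(\Aa,d)$ denote either the real de Rham algebra or, if $M$ is Hermitian, the Dolbeault algebra with its total grading and with $d=\delb$. Hodge theory gives an orthogonal decomposition
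\[
\Aa=\Hh\oplus\Bb\oplus\Cc,\qquad\Bb=\Img\,d,\qquad\Cc=\Img\,d^*.
\]
We identify $H=H(\Aa)$ with the harmonic forms $\Hh$, and write $\iota$ for the inclusion. Let $\rho$ and $P$ be the projections to $\Hh$ and $\Bb$, and let $h=-d^*G$, where $G$ is the Green operator. Note that $\rho h=0$, and that $h$ vanishes on $\Hh\oplus\Cc$.

\subsection{The homotopy type}
Put $E=e^{\La\xi}$. The commutative $\BV_\infty$-algebra of \cite{CW} is $\DD=EdE^{-1}$. With $\delta=\DD-d$, its canonical gauge solution \cite[Proposition 2.4]{CW} is
\[
f=1-h\delta+\iota\rho\sum_{k\geq1}(\delta h)^k.
\]
The operator $PEP$ is invertible on $\Bb[[\xi]]$, since it is the identity modulo $\xi$. We define
\begin{equation}\label{schur}
S=\rho\left(E-EP(PEP)^{-1}PE\right)\iota=1+\rho\La\iota\,\xi+\rho\left(\tfrac12\La^2-\La P\La\right)\iota\,\xi^2+\cdots\ \in G(H).
\end{equation}
The coefficient $S_j$ has degree $-2j$, so $S$ is a polynomial of degree at most $n$.

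\begin{theo}\label{main}
The canonical homotopy hypercommutative algebra of \cite{CW} is represented by the strict hypercommutative algebra $\Aa^f$. We have $\Aa^f\simeq\Aa^S$, and the operations induced on $H$ are the $m_k^S$. Moreover, if $Q$ is the minimal model of $\Aa$, then:
\begin{enumerate}
\item Two manifolds have quasi-isomorphic hypercommutative algebras if and only if there is an isomorphism between their minimal models matching the cosets $S\cdot\Gamma(Q)$.
\item $\Aa^f$ is formal if and only if $\Aa$ is a formal commutative dg-algebra.
\item $\Aa^f$ is trivial if and only if $S\in\Gamma(Q)$.
\end{enumerate}
\end{theo}

\begin{proof}
The first claim is Proposition \ref{strict}. The operator $\La$ is contraction with a bivector field, so it has order $\leq2$ and $E\in G_0(\Aa)$. By Proposition \ref{cone}(3), $\Aa^f=\Aa^{fE}$. Also $dfE=f\DD E=fEd$. By Theorem \ref{classification} and Corollary \ref{formal}, it only remains to show that $fE$ is a lift of $S$.

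For $a\in\Hh$, put $\tilde a=a-(PEP)^{-1}PEa$. This is a closed form in the class of $a$, and $PE\tilde a=0$. By \eqref{schur},
\begin{equation}\label{tilde}
\tilde a\in a+\Bb[\xi],\qquad E\tilde a\in Sa+\Cc[\xi].
\end{equation}
In particular $hE\tilde a=0$. So the class of $fE\tilde a$ is $\rho fE\tilde a=\rho\sum_{k\geq0}(\delta h)^kE\tilde a=\rho E\tilde a=Sa$.
\end{proof}

Thus formality does not depend on the metric. For instance, the de Rham structure is formal for every Hermitian metric on a manifold satisfying the $\partial\delb$-lemma, since such manifolds are formal. When $\omega$ is closed, the polynomial $S$ simplifies.

\begin{cor}\label{kahler}
If $M$ is almost K\"ahler, then $S=e^{\La_H\xi}$, where $\La_H=\rho\La\iota$ is the adjoint of $[\omega]\cup-$ for the $L^2$-metric on $H$. If $M$ is K\"ahler, the hypercommutative algebra is determined up to quasi-isomorphism by the ring $H$ and the class $[\omega]$. It is then trivial if and only if the dual Lefschetz operator has order $\leq2$ on the ring $H$.
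\end{cor}

\begin{proof}
The operator $L$ preserves $\Hh\oplus\Bb$ and $\Bb$. So $\La$ preserves their orthogonal complements $\Cc$ and $\Hh\oplus\Cc$, and it acts on the quotient $(\Hh\oplus\Cc)/\Cc$ by $\La_H$. Hence $PE\iota=0$ and $S=\rho E\iota=e^{\La_H\xi}$. In the K\"ahler case $\Aa$ is formal, and $\La_H$ is the unique operator completing $[\omega]\cup-$ and the grading to an $\mathfrak{sl}_2$-triple. The remaining claims follow from Lemma \ref{invariance}, Corollary \ref{formal}(3) and Lemma \ref{G0}.
\end{proof}

\subsection{Field theories and Frobenius manifolds}
By Poincar\'e or Serre duality, the pairing $(a,b)=\int_Ma\wedge b$ makes $H$ a graded Frobenius algebra. The next lemma is a form of the good basis property found by Wen \cite{Wen}.

\begin{lemm}\label{symplectic}
For all $a,b\in H$ we have $(S(\xi)a,S(-\xi)b)=(a,b)$.
\end{lemm}

\begin{proof}
Contraction with a bivector field satisfies $(\La\alpha,\beta)=(\alpha,\La\beta)$ for all forms $\alpha,\beta$. So $(E(\xi)\alpha,E(-\xi)\beta)=(\alpha,\beta)$. By Stokes' theorem, $(\Bb,\Hh\oplus\Bb)=0$. The conjugate Hodge star preserves $\Hh$ and exchanges $\Bb$ and $\Cc$, so also $(\Cc,\Hh\oplus\Cc)=0$. Using \eqref{tilde},
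\[
(S(\xi)a,S(-\xi)b)=(E(\xi)\tilde a(\xi),E(-\xi)\tilde b(-\xi))=(\tilde a(\xi),\tilde b(-\xi))=(a,b).\qedhere
\]
\end{proof}

A \emph{cohomological field theory with unit} on $H$ is a family of equivariant maps $\Omega_{g,k}:H^{\otimes k}\to H^*(\Mb_{g,k})$, for $2g-2+k>0$. Pulling back along a gluing map must amount to contracting with the copairing $\eta^{-1}\in H\otimes H$. Inserting $1$ must amount to pulling back along the forgetful map, and $\Omega_{0,3}(a,b,1)=(a,b)$. Any Frobenius algebra gives such a theory with values in degree zero. For $H$ it is
\[
\tau_{g,k}(a_1,\dots,a_k)=\int_Ma_1\cdots a_k\,\mathbf e^g,
\]
where $\mathbf e\in H^{2n}$ has integral $\chi(M)$.

We recall the action of Givental's group from \cite[Section 2]{PPZ}. Let $R\in G(H)$ satisfy $(R(\xi)a,R(-\xi)b)=(a,b)$. Define $(R\tau)_{g,k}$ as the sum over stable graphs $\gamma$ of type $(g,k)$, weighted by $1/|\mathrm{Aut}\,\gamma|$, of the push-forward of the contraction of the following tensors: $\tau$ at each vertex, $R(\psi)^{-1}$ at each leg, and
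\[
\frac{\eta^{-1}-\big(R(\psi')^{-1}\otimes R(\psi'')^{-1}\big)\eta^{-1}}{\psi'+\psi''}
\]
at each edge. Then $R\tau$ is a cohomological field theory with unit. No translation is needed, because $R(1)=1$. The proof only involves contractions of tensors, so it applies to graded spaces with the Koszul sign rule.

\begin{theo}\label{cohft}
The de Rham cohomology of a compact almost Hermitian manifold, and the Dolbeault cohomology of a compact Hermitian manifold, carry a canonical cohomological field theory with unit $\Omega=S(-\xi)\tau$. Its genus zero part recovers the canonical hypercommutative operations:
\[
\int_{\Mb_{0,k+1}}\Omega_{0,k+1}(a_1,\dots,a_k,b)=\big(m_k^S(a_1,\dots,a_k),b\big).
\]
In genus one, for $a\in H^2$ we have
\begin{equation}\label{genusone}
\int_{\Mb_{1,1}}\Omega_{1,1}(a)=\frac{\chi(M)}{24}S_1(a)-\frac12\,\mathrm{str}\big(y\mapsto a\,S_1y\big).
\end{equation}
\end{theo}

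\begin{proof}
By Lemma \ref{symplectic}, we may take $R(\xi)=S(-\xi)$. In genus zero, root each tree at its last leg. The transpose of $R(\psi)^{-1}=S(-\psi)^{-1}$ is $S(\psi)$, so the graph sum becomes the tree sum \eqref{trees} for $\Phi=S$, paired with $b$. That sum is $m_k^S$ by the proof of Proposition \ref{strict}.

There are two stable graphs of type $(1,1)$. We have $R(\psi)^{-1}=1+S_1\psi+\cdots$ and $\int_{\Mb_{1,1}}\psi=1/24$, so the graph without edges gives the first term of \eqref{genusone}. The loop has two automorphisms, and its edge term at $\psi'=\psi''=0$ is $-(S_1\otimes1)\eta^{-1}$. This gives the second term.
\end{proof}

In particular the forms $(m_k(a_1,\dots,a_k),b)$ are totally symmetric. So $H$ is a formal Frobenius manifold, whose potential has gradient $F(t)$ and whose structure constants are the second derivatives of $F$. To describe it, define polynomial maps $u_i:H^2\to H^{2i}$ by
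\[
u_i(x)=\sum_{j\geq0}\frac{S_j(x^{i+j})}{(i+j)!},\qquad\text{so that}\qquad S(e^{x/\xi})=\sum_{i\geq0}u_i(x)\,\xi^{-i}.
\]
Here $S_0=1$ and the powers of $x$ are cup powers. Note that $u_0(0)=1$ and $u_1(x)=x+O(x^2)$. Write $t=t'+t''$, where $t'$ is the component along $H^2$.

\begin{theo}\label{algebraic}
The series $F(t'+t'')$ is a polynomial in $t''$. After the substitution $t'=u_1(x)/u_0(x)$, its coefficients are rational functions of $x\in H^2$, regular at $0$, and $F(t')=u_2(x)/u_0(x)$. Hence the structure constants of the Frobenius manifold are algebraic functions, and its potential converges near the origin.
\end{theo}

\begin{proof}
Suppose $m_k(a_1,\dots,a_k)\neq0$, with $k\geq 3$ and the $a_i$ in a homogeneous basis. No $a_i$ has degree $0$, and each basis vector of $H^1$ occurs at most once. Also $\sum(|a_i|-2)\leq2n-4$. So the number of $a_i$ outside $H^2$ is bounded independently of $k$, which proves the first claim.

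Expand the solution of \eqref{J} as $X=\sum_{i\geq0}X^{(i)}$, with $X^{(i)}$ of order $i$ in $t''$. For $t'=u_1(x)/u_0(x)$ we have $X^{(0)}=x-\xi\log u_0(x)$, because
\[
S\big(e^{X^{(0)}/\xi}\big)=u_0(x)^{-1}S(e^{x/\xi})=1+\frac{u_1(x)}{u_0(x)}\xi^{-1}+\frac{u_2(x)}{u_0(x)}\xi^{-2}+\cdots.
\]
For $i\geq1$, equation \eqref{J} expresses $[S(e^{x/\xi}X^{(i)})]_+$ as a polynomial in $x$, $t''$ and the coefficients of $X^{(1)},\dots,X^{(i-1)}$. The operator $Y\mapsto[S(e^{x/\xi}Y)]_+$ preserves each homogeneous component of $H[\xi]$, and these are finite-dimensional. It depends polynomially on $x$ and is invertible at $x=0$. By Cramer's rule and induction, the coefficients of each $X^{(i)}$ with $i\geq 1$ are rational in $x$ and regular at $0$. So are those of $F$. Finally, the rational map $x\mapsto t'$ is tangent to the identity, so its local inverse is algebraic and analytic.
\end{proof}

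\subsection{Non-integrable structures}
For a general almost complex structure, the exterior differential on complex forms is $\mub+\delb+\partial+\mu$. The bigraded algebra $H_\mub=\Ker\,\mub/\Img\,\mub$ has the differential $\delb$, and its cohomology is the Dolbeault cohomology $H_{\mathrm{Dol}}$ of \cite{CWDol}. It need not be represented by harmonic forms. However, formula \eqref{schur} only uses orthogonal projections.

\begin{prop}\label{nonint}
For any compact almost Hermitian manifold, $(H_\mub,\delb)$ and $H_{\mathrm{Dol}}$ carry canonical hypercommutative structures extending the wedge product, with $m_k$ of bidegree $(2-k,2-k)$. In the integrable case, the first is quasi-isomorphic to the Dolbeault structure of Theorem \ref{main}, and the second has the operations $m_k^S$.
\end{prop}

\begin{proof}
Let $\Hh$ be the common kernel of $\delb$, $\delb^*$, $\mub$ and $\mub^*$. It is finite-dimensional, since $\delb\delb^*+\delb^*\delb$ is elliptic. It is orthogonal to $\Bb=\Img\,\mub+\delb(\Ker\,\mub)$. So inclusion and orthogonal projection induce chain maps $\iota:\Hh\to H_\mub$ and $\rho:H_\mub\to\Hh$, with $\rho\iota=1$. Let $P$ be the orthogonal projection to the $L^2$-closure of $\Bb$. As $\La$ is bounded, \eqref{schur} computed in $L^2$ defines $S\in\End(\Hh)[\xi]$, with $S_j$ of bidegree $(-j,-j)$. Then $\Phi=1-\iota\rho+\iota S\rho\in G(H_\mub)$ commutes with $\delb$, and Proposition \ref{strict} applies. If $\mub=0$, then $\Phi$ is a lift of the polynomial $S$ of Theorem \ref{main}.
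\end{proof}

The metric enters here only through the finite-dimensional summand $\Hh$ of $H_{\mathrm{Dol}}$, and we do not claim that $\La$ descends to $H_\mub$. The structure can nevertheless be non-trivial, as Example \ref{curves} shows.

\section{Nilmanifolds and examples}\label{examples}

\subsection{Nilmanifolds}
Let $M$ be a compact nilmanifold with Lie algebra $\g$. By Nomizu's theorem, its minimal model is the Chevalley--Eilenberg algebra $Q=\bigwedge\g^\vee$. An operator on $Q$ of order $\leq j+1$ lowers degrees by at most $j+1$. So an operator of degree $-2j$ and order $\leq j+1$ is zero if $j\geq2$, and is the contraction $i_\pi$ with some $\pi\in\bigwedge^2\g$ if $j=1$. By Cartan's formula, if $[d,i_\pi]=0$ then $\pi$ is $\mathrm{ad}$-invariant.

\begin{cor}\label{nil}
Let $M$ be a compact nilmanifold that is not a torus. For every almost K\"ahler structure on $M$, invariant or not, the canonical hypercommutative algebra is non-trivial.
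\end{cor}

\begin{proof}
Suppose it is trivial. By Theorem \ref{main}(3) and Corollary \ref{kahler}, $\La_H$ is induced by $i_\pi$ for an invariant bivector $\pi$. The map $\La_H^n$ is adjoint to $[\omega]^n\cup-$, so it is non-zero and $\pi$ is non-degenerate. The inverse of $\pi$ is an invariant non-degenerate skew form $\varpi$ on $\g$. Then $\varpi([X,Y],Z)$ is skew in $X,Y$ and symmetric in $Y,Z$, so it vanishes. Hence $\g$ is abelian.
\end{proof}

\begin{exam}[A non-trivial structure with no higher products in cohomology]
Consider the filiform nilmanifold with $Q=\bigwedge(x,y,z,w)$, where $dz=xy$ and $dw=xz$. The form $xw+yz$ is symplectic, and
\[
H^1=\RR\{[x],[y]\},\qquad H^2=\RR\{[xw],[yz]\},\qquad H^3=\RR\{[xzw],[yzw]\}.
\]
All products of two classes of positive degree lie in $H^4$, and all products of three such classes vanish. Fix any almost K\"ahler structure. On classes of positive degree, each term of $m_3=K_3(\La_H)$ then lies in $H^4$. But $(m_3(a,b,c),1)=(m_3(a,b,1),c)=0$, so $m_3=0$. Thus $\La_H$ has order $\leq2$ on $H$, so $S=e^{\La_H\xi}\in G_0(H)$ and $m_k=0$ on $H$ for all $k\geq3$. By Corollary \ref{nil}, the hypercommutative algebra is still non-trivial.
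\end{exam}

\begin{exam}[Dependence on the metric]
Let $M$ be a complex $2$-torus with flat metric $g_0$, and let $g=wg_0$ for a positive function $w$. Write $\langle-\rangle$ for the average with respect to $g_0$. Dolbeault cohomology is the algebra of constant forms, and $\La=w^{-1}\La_0$.

Constant $(1,1)$-forms are $g$-harmonic and the volume form is scaled by $w^2$. So $S_1=\langle w\rangle\langle w^2\rangle^{-1}\La_0$ on $H^{1,1}$. The harmonic $(1,2)$-forms are the conjugate Hodge duals of holomorphic $1$-forms. They are the forms $w\gamma$ with $\gamma$ constant, and $w\gamma$ has class $\langle w\rangle[\gamma]$. So $S_1=\langle w\rangle^{-1}\La_0$ on $H^{1,2}$. In unitary coordinates,
\[
m_3(dz_1,d\bar z_1,d\bar z_2)=\left(\frac1{\langle w\rangle}-\frac{\langle w\rangle}{\langle w^2\rangle}\right)\La_0(dz_1\,d\bar z_1)\,d\bar z_2.
\]
By the Cauchy--Schwarz inequality, this vanishes only if $w$ is constant, in which case the structure is trivial by Corollary \ref{kahler}. So the homotopy type is not an invariant of the complex structure together with the conformal class.
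\end{exam}

\subsection{K\"ahler manifolds}
Here $S=e^{\La\xi}$, and all computations take place in the cohomology ring. We write $\omega$ for the K\"ahler class.

\begin{exam}[Riemann surfaces]\label{curves}
Let $\Sigma$ have genus $g$, so that $S=1+\La\xi$ and $\La\omega=1$. Take $t=\vartheta+y\omega$, with $\vartheta$ along $H^1$, and write $\vartheta^2=2v\omega$. Thus $v$ is a non-degenerate quadratic expression in $2g$ odd variables. With $\lambda=(1-y)^{-1}$, put
\[
X=-\lambda v-\xi\log\lambda+\lambda\vartheta+(\lambda-1)\omega.
\]
Then
\[
S(e^{X/\xi})=e^{-\lambda v/\xi}\Big(1+\frac{\lambda v+\vartheta+y\omega}\xi+\frac{\lambda v\,\omega}{\xi^2}\Big).
\]
So $X$ solves \eqref{J}, and we obtain all the operations at once:
\[
F(t)=v\,\omega-\frac{v\,\vartheta}{1-y}-\frac{v^2}{2(1-y)^2}.
\]
The structure is trivial for $g\leq1$. For $g\geq2$ we have $v\vartheta\neq0$, and every $m_k$ is non-zero.

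Now let $Y$ be any compact almost Hermitian manifold, and give $Y\times\Sigma$ the product structure. Harmonic forms on $\Sigma$ pull back to the space $\Hh$ of Proposition \ref{nonint}. So $H^{*,*}(\Sigma)$ is a subalgebra of $H_{\mathrm{Dol}}(Y\times\Sigma)$, on which $\Phi_1$ acts by $\La$. For $g\geq2$, it follows that $m_3\neq0$ on $H_{\mathrm{Dol}}(Y\times\Sigma)$, whether or not $Y$ is integrable.
\end{exam}

\begin{exam}[A genus one invariant]
On an irreducible $\mathfrak{sl}_2$-module, the trace of $L\La$ is half the trace of $[L,\La]^2$. Since $\La\omega=n$, formula \eqref{genusone} gives
\[
\int_{\Mb_{1,1}}\Omega_{1,1}(\omega)=\frac{n\,\chi(M)}{24}-\frac14\sum_k(-1)^k(k-n)^2\,b_k(M).
\]
The vanishing of this number is Salamon's relation \cite{Sal} among the Betti numbers of a hyperk\"ahler manifold. For $\CC P^n$ it equals $-n(n+1)(2n+3)/24$. On the other hand, $\La=n\partial_\omega-\omega\partial_\omega^2$ has order $\leq2$ on $H^*(\CC P^n)$, so the hypercommutative algebra is trivial. Thus $\Omega$ can differ from $\tau$ even when the genus zero structure is trivial.
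\end{exam}

\end{document}
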